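\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\HH{\mathcal{H}^2}
\newcommand\qb{\mathcal{Q}}
\newcommand\fp{\mathfrak{p}}

\begin{document}

\title[The $4/3$ bound for the Bolza order]
{A short proof of the $4/3$ systolic bound for the Bolza quaternion order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz, Katz, Schein and Vishne showed that almost all principal
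congruence covers attached to the Bolza quaternion order satisfy
$\sys(X)>\frac43\log g(X)$. We give a short, self-contained proof,
valid at every torsion-free level. It rests on one quadratic identity
and one hyperbolic triangle, and uses no ramification theory, local
theory of orders or volume formula. As complements, we recover their
criterion for general orders and, without machine computation, their
description of the Bolza group as a congruence subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to reduce the systolic bound for the
congruence covers associated with the Bolza curve to a few elementary
estimates, which a geometer can check without any background in the
arithmetic of quaternion orders.

Buser and Sarnak (1994 \cite{BS}) found congruence covers of arithmetic
surfaces whose systole is at least $\frac43\log g-c$, where $g$ is the
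genus. Katz, Schaps and Vishne (2007 \cite{KSV}) extended this from $\Q$
to totally real fields, and removed the constant $c$ for the principal
congruence tower of Hurwitz surfaces. Makisumi (2013 \cite{Ma}) showed
that the coefficient $\frac43$ cannot be increased for such towers.
Katz, Katz, Schein and Vishne (2016 \cite{KKSV}) removed $c$ for a
second tower, defined as follows.

Let $K=\Q(\sqrt2)$, with ring of integers $O_K=\Z[\sqrt2]$. In the
quaternion algebra
\[
D=K[i,j\mid i^2=-3,\ j^2=\sqrt2,\ ji=-ij]
\]
consider the elements
\begin{equation}\label{gens}
\alpha=\tfrac12(1+i),\qquad
\beta=\tfrac16\bigl(3+(1+2\sqrt2)i-2ij\bigr).
\end{equation}
The \emph{Bolza order} is $\qb=O_K[\alpha,\beta]$; this is the maximal
order $\mathcal Q_B$ of \cite[Section~7]{KKSV}. Its group $\qb^1$ of
elements of norm one acts on the hyperbolic plane $\HH$. For a nonzero
ideal $I$ of $O_K$, put
\[
\qb^1(I)=\qb^1\cap(1+I\qb),\qquad X_I=\HH/\qb^1(I).
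\]

\begin{theorem}\label{main}
For every nonzero ideal $I$ other than $(1)$ and $(\sqrt2)$, the
quotient $X_I$ is a closed hyperbolic surface, and
\[
\sys(X_I)>\tfrac43\log g(X_I).
\]
\end{theorem}

The two excluded quotients have cone points and genus at most one
(Remark~\ref{small}). Thus Theorem~\ref{main} contains
\cite[Theorem~1.2]{KKSV}, which gives the bound for almost all $I$, as
well as its explicit form in \cite[Section~9]{KKSV}, which assumes
$g\ge15$.

As in \cite{BS,KSV}, one has to bound traces from below, and an index
and an area from above. In \cite{KKSV} the index is bounded by
determining the ramification of $D$, proving that $\qb$ is maximal, and
applying the analysis of completed orders in \cite[Section~4]{KSV}. The
area comes from identifying $\qb^1/\{\pm1\}$ with a triangle group, by a
comparison of covolumes. All of these steps can be omitted.

For the index, the observation is that the identity which controls
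traces, namely \eqref{key} below, also controls the passage from one
level to the next. Whenever a prime is repeated in the level, the
identity becomes a linear equation over the residue field. At a new odd
prime we count in $\SL_2(\F_q)$, and at the even prime the trivial bound
is good enough. For the area, it suffices to know that the translates of
one doubled triangle cover the plane, and this follows from the traces of
$\alpha$, $\beta$ and $\alpha\beta$.

Several ingredients are borrowed. The elements $\alpha,\beta$ are those
of \cite{KKSV}. The trace estimate is that of \cite[Theorem~2.3]{KSV},
and we prove it by a coordinate-free form of their argument. Filtering a
congruence group by successive levels is a standard device, and the
reflection argument in Section~\ref{triangle} is classical. Orders
generated by triangle groups go back to Takeuchi (1977 \cite{Ta}); for
their congruence covers see Clark and Voight \cite{CV}, and Schein and
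Shoan \cite{SS}.

The proof of Theorem~\ref{main} occupies
Sections~\ref{order}--\ref{bound}. The last two sections are not needed
for it. They show that the same tools give the criterion for arbitrary
orders in \cite[Proposition~1.3]{KKSV}, and the descriptions of $\qb^1$
and of the Bolza group in \cite[Theorems~1.4 and~1.5]{KKSV}.

\section{The algebra and the order}\label{order}

The ring $O_K$ is a principal ideal domain. We write $\Norm(m)$ for the
cardinality of $O_K/(m)$, and $\sigma$ for the automorphism
$\sqrt2\mapsto-\sqrt2$. For $x=x_0+x_1i+x_2j+x_3ij$ in $D$, let
$x^*=2x_0-x$ and
\[
\Tr x=x+x^*=2x_0,\qquad
\Nr x=xx^*=x_0^2+3x_1^2-\sqrt2\,x_2^2-3\sqrt2\,x_3^2.
\]
These become the trace and determinant under the embedding
$D\subset\M_2(\R)$ given by
$i\mapsto\left(\begin{smallmatrix}0&-3\\1&0\end{smallmatrix}\right)$,
$j\mapsto2^{1/4}\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
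On the other hand, $\sigma(\Nr x)$ is a positive definite diagonal form
in the $\sigma(x_k)$. Hence
\begin{equation}\label{conj}
|\sigma(\Tr x)|<2\qquad\text{if $\Nr x=1$ and $x\ne\pm1$.}
\end{equation}

From \eqref{gens} we see that $\alpha$ and $\beta$ have norm $1$ and
trace $1$, and that
\begin{equation}\label{prod}
\alpha\beta=\tfrac16\bigl(-3\sqrt2+(2+\sqrt2)i+3j-ij\bigr),
\qquad \beta\alpha=\alpha\beta-j.
\end{equation}
The relations $\alpha^2=\alpha-1$, $\beta^2=\beta-1$ and
$\alpha\beta+\beta\alpha=\alpha+\beta-1-\sqrt2$ show that the linearly
independent elements $1,\alpha,\beta,\alpha\beta$ form an $O_K$-basis of
$\qb$. Therefore $\Tr(\qb)=O_K$, the order is stable under $*$, and
$\Nr(\qb)\subset \qb\cap K=O_K$.

The group $\qb^1$ is discrete in $\SL_2(\R)$. Indeed, on a bounded subset
of $\qb^1$ the coordinates $x_k\in\frac16O_K$ are bounded, and so are the
$\sigma(x_k)$, by definiteness. This leaves finitely many possibilities.

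\begin{lemma}\label{matrix}
Let $p$ be a prime of $O_K$ not dividing $2$, and let $q=\Norm(p)$. Then
$\qb/p\qb\cong\M_2(\F_q)$, with $\Nr$ reducing to the determinant.
\end{lemma}

\begin{proof}
The order contains $j=\alpha\beta-\beta\alpha$ and
$u=\alpha-\beta=\frac13\bigl((1-\sqrt2)i+ij\bigr)$. These elements
anticommute, and their squares $\sqrt2$ and $\sqrt2-1$ are nonzero modulo
$p$. They therefore define a unital homomorphism to $\qb/p\qb$ from the
quaternion algebra $(\sqrt2,\sqrt2-1)$ over $\F_q$. It is an isomorphism,
since the source is simple and both sides have dimension $4$. It respects
conjugation, hence norms, since $j^*=-j$ and $u^*=-u$. Finally, a
quaternion algebra over a finite field is a matrix algebra, by
Wedderburn's little theorem.
\end{proof}

\section{Traces and indices of congruence subgroups}\label{cong}

Let $0\ne m\in O_K$, and write an element of $\qb^1(m)$ as $x=1+my$ with
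$y\in\qb$. Expanding the equation $\Nr x=1$ gives
\begin{equation}\label{key}
\Tr y=-m\Nr y.
\end{equation}

\begin{lemma}\label{trace}
If $x\in\qb^1(m)$ and $x\neq\pm1$, then $|\Tr x-2|>\frac14\Norm(m)^2$.
\end{lemma}

\begin{proof}
By \eqref{key}, the number $s=\Tr x-2=m\Tr y$ is divisible by $m^2$. By
\eqref{conj}, we have $0<|\sigma(s)|<4$. Thus
$\Norm(m)^2\le|s\,\sigma(s)|<4|s|$.
\end{proof}

\begin{lemma}\label{index}
We have $[\qb^1:\qb^1(m)]\le2\Norm(m)^3$.
\end{lemma}

\begin{proof}
Let $p$ be a prime of $O_K$, of norm $q$. Two elements $1+my$ and $1+my'$
of $\qb^1(m)$ lie in the same coset of $\qb^1(mp)$ exactly when
$y\equiv y'\pmod{p\qb}$. So $[\qb^1(m):\qb^1(mp)]$ is the number of
residues $y$ that occur in the four-dimensional $\F_q$-space $\qb/p\qb$.
\begin{enumerate}
\item If $p\mid m$, then $\Tr y\equiv0\pmod p$ by \eqref{key}. This is a
nontrivial linear equation because $\Tr\alpha=1$, so at most $q^3$
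residues occur.
\item If $p\nmid 2m$, then the residue of $y$ is determined by that of
$1+my$, which lies in $\SL_2(\F_q)$ by Lemma~\ref{matrix}. So at most
$q^3-q$ residues occur.
\item Otherwise $(p)=(\sqrt2)$ and $p\nmid m$. There are only $q^4=2q^3$
residues in all.
\end{enumerate}
Now build up the level from $1$, one prime factor at a time, and multiply
the indices. Case~(3) arises at most once.
\end{proof}

\section{The $(3,3,4)$ triangle}\label{triangle}

Recall that an element of $\SL_2(\R)$ with trace $\pm2\cos\theta$, where
$0<\theta\le\frac\pi2$, acts on $\HH$ as a rotation through $\pm2\theta$.
It is the product of the reflections in two lines through its center
meeting at angle $\theta$, and either one of the lines may be prescribed.

\begin{lemma}\label{cover}
There is a compact set $F\subset\HH$ of area $\frac\pi6$ that meets every
orbit of the group $\langle\alpha,\beta\rangle$, and hence every orbit of
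$\qb^1$.
\end{lemma}

\begin{proof}
The elements $\alpha,\beta$ have trace $2\cos\frac\pi3$. Their centers
are distinct, since they do not commute. Let $r$ be the reflection in the
line $L$ joining the centers. As isometries, $\alpha=r_1r$ and
$\beta=rr_2$, where $r_1,r_2$ are reflections in lines $L_1,L_2$ that
cross $L$ at the respective centers, at angle $\frac\pi3$. The product
$r_1r_2=\alpha\beta$ has trace $-2\cos\frac\pi4$ by \eqref{prod}, so
$L_1$ and $L_2$ cross at angle $\frac\pi4$. The three lines therefore
bound a triangle $T$ whose angles are $\frac\pi3,\frac\pi3,\frac\pi4$ or
their supplements. A supplement would make the angle sum exceed $\pi$, so
none occurs, and $\area(T)=\frac\pi{12}$.

The group $W=\langle r,r_1,r_2\rangle$ is discrete, because its subgroup
of index two preserving orientation is generated by $\alpha$ and $\beta$.
Fix a point $o$ in the interior of $T$. In any $W$-orbit, a point nearest
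to $o$ lies in $T$: otherwise one of the three lines separates it from
$o$, and reflecting in that line brings it nearer. Hence $F=T\cup rT$
meets every orbit of $\langle\alpha,\beta\rangle$.
\end{proof}

\section{Proof of the systolic bound}\label{bound}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be the norm of $I$. Since $3$ and $5$ remain prime in $O_K$,
either $N\ge7$, or $I=(2)$ and $N=4$. By Lemma~\ref{trace}, every
$x\neq\pm1$ in $\qb^1(I)$ satisfies $|\Tr x-2|>4$, and so is hyperbolic.
By Lemmas~\ref{index} and~\ref{cover}, a union of at most $2N^3$
translates of $F$ maps onto $X_I$. Thus $X_I$ is a closed hyperbolic
surface, of area $4\pi(g-1)\le2N^3\cdot\frac\pi6$. In other words,
\begin{equation}\label{genus}
g\le1+\frac{N^3}{12}.
\end{equation}

Put $\lambda=e^{\sys(X_I)/4}>1$. We must show that $\lambda^3>g$. An
element $x\in\qb^1(I)$ representing a shortest closed geodesic has
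$|\Tr x|=\lambda^2+\lambda^{-2}$. Hence, by Lemma~\ref{trace},
\begin{equation}\label{length}
(\lambda+\lambda^{-1})^2=|\Tr x|+2\ge|\Tr x-2|>\frac{N^2}4.
\end{equation}
If $N\ge7$, this forces $\lambda>3$, so that
$\frac N2<\lambda+\lambda^{-1}<\frac{10}9\lambda$. Consequently
\[
\lambda^3>\Bigl(\frac{9N}{20}\Bigr)^3>\frac{N^3}{11}
>1+\frac{N^3}{12}\ge g.
\]
If $I=(2)$, then $-1\in\qb^1(I)$, so we may take $\Tr x>0$. Now
$|\Tr x-2|>4$ gives $\lambda^2+\lambda^{-2}>6$. Thus $\lambda^3>8$,
whereas $g\le6$ by \eqref{genus}.
\end{proof}

\begin{remark}\label{small}
The groups $\qb^1$ and $\qb^1(\sqrt2)$ contain the element
$(\alpha\beta)^2=-1-\sqrt2\,\alpha\beta$, which has trace zero and acts
as a half-turn. Their quotients therefore have cone points. They have
area at most $16\cdot\frac\pi6<4\pi$, and hence genus at most one.
\end{remark}

\section{Other orders}

In this section only, $K$ is any totally real field, of degree $d$, and
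$Q$ is an $O_K$-order in a quaternion division algebra over $K$ that is
split at exactly one real place. The quotient $X_1=\HH/Q^1$ is compact
\cite[Chapter~5]{Ka}, and we put $X_I=\HH/Q^1(I)$.

We use the standard description of maximal orders over a local field
\cite[Chapters~13 and~23]{Vo}. If the completion $Q_\fp$ is maximal, then
either it is isomorphic to $\M_2(O_\fp)$, or it is $O_L\oplus O_Lz$ with
$\Nr(v+wz)=\Nr v-z^2\Nr w$, where $L/K_\fp$ is the unramified quadratic
extension and $z^2$ is a uniformizer of $K_\fp$. Let $q=\Norm(\fp)$, and
let $e$ be the $\fp$-adic valuation of $2$. Set $\Lambda_\fp=1$ in the
first case, $\Lambda_\fp=1+q^{-1}$ in the second, and $\Lambda_\fp=2q^e$
if $Q_\fp$ is not maximal. Then $\Lambda=\prod_\fp\Lambda_\fp$ is the
constant used in \cite{KSV,KKSV}.

\begin{proposition}[{\cite[Proposition~1.3]{KKSV}}]
If $2^{3(d-1)}\Lambda\area(X_1)<4\pi$, then
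$\sys(X_I)>\frac43\log g(X_I)$ for all but finitely many $I$.
\end{proposition}

\begin{proof}
Let $N=\Norm(I)$. Ideals are locally principal, so \eqref{key} applies at
each prime. For $x\ne\pm1$ in $Q^1(I)$, it shows that
$\Tr x-2=-\Nr(x-1)$ is a nonzero element of $I^2$. Its other $d-1$
conjugates lie in $(-4,0)$, so $|\Tr x-2|\ge N^2/4^{d-1}$. For large $N$
it follows that $X_I$ is a hyperbolic surface and, as in \eqref{length},
that $e^{\sys(X_I)/4}>2^{1-d}N-1$.

Next we repeat the count of Lemma~\ref{index}. Write
$\Tr(Q_\fp)=\fp^aO_\fp$. Then $a\le e$ since $\Tr1=2$, and $a=0$ if
$Q_\fp$ is maximal. Consider the step that raises the exponent of $\fp$
in the level from $k$ to $k+1$. If $k>a$, then \eqref{key} gives the
nontrivial linear condition $\Tr y\equiv0\pmod{\fp^{a+1}}$ on
$Q/\fp Q$, so the index is at most $q^3$. If $1\le k\le a$, it is
trivially at most $q^4$. If $k=0$, it is at most the number of elements
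of norm one in $Q/\fp Q$. This number is $q^3-q$ or $(q+1)q^2$ in the two
maximal cases. It is always at most $2q^3$, since in a basis containing
$1$ the norm is monic quadratic in the coefficient of $1$.

Multiplying, we get $[Q^1:Q^1(I)]\le\Lambda N^3$. By the hypothesis,
$g(X_I)\le1+c\,(2^{1-d}N)^3$ for a constant $c<1$. For large $N$ this is
less than $(2^{1-d}N-1)^3$.
\end{proof}

\section{The triangle group and the Bolza group}

We return to the Bolza order and put $\Gamma=\qb^1/\{\pm1\}$. If
$t=a+b\sqrt2$ is the trace of an elliptic element of $\qb^1$, then
\eqref{conj} gives $|a|+|b|\sqrt2<2$. Hence
\begin{equation}\label{ell}
t\in\{0,\pm1,\pm\sqrt2\},
\end{equation}
and the element has order $2$, $3$ or $4$ in $\Gamma$.

\begin{proposition}[{\cite[Theorem~1.4]{KKSV}}]\label{gen}
The group $\Gamma$ is the $(3,3,4)$ triangle group generated by $\alpha$
and $\beta$. Its coarea is $\frac\pi6$.
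\end{proposition}

\begin{proof}
By Lemma~\ref{cover}, the group $\Gamma$ is cocompact, and its subgroup
$\langle\alpha,\beta\rangle$ has coarea at most $\frac\pi6$. If $\Gamma$
has signature $(h;e_1,\dots,e_n)$, its coarea is
$2\pi\bigl(2h-2+\sum(1-1/e_k)\bigr)$. Since each $e_k$ divides $12$, this
is a positive integer multiple of $\frac\pi6$. So $\Gamma$ equals
$\langle\alpha,\beta\rangle$, which is the orientation-preserving
subgroup of the reflection group of $T$.
\end{proof}

Following \cite{KKSV}, let $B$ be the normal closure in $\Gamma$ of
$\delta=(\alpha\beta)^2(\beta\alpha)^{-2}$. Conjugation by $j$ sends
$\alpha,\beta$ to $1-\alpha,1-\beta$. Hence each $j^k\qb$ is a two-sided
ideal of $\qb$, and we let $\Gamma_k$ be the image of
$\qb^1\cap(1+j^k\qb)$ in $\Gamma$. In particular, $\Gamma_2$ and
$\Gamma_4$ are the principal congruence subgroups of levels $\sqrt2$
and $2$.

\begin{theorem}[{cf.\ \cite[Theorem~1.5]{KKSV}}]
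We have $\Gamma_4\subsetneq B=\Gamma_3\subsetneq\Gamma_2$, and $\HH/B$ is
the Bolza surface.
\end{theorem}

\begin{proof}
If $x\in\qb^1\cap(1+j^3\qb)$, then $2-\Tr x=\Nr(x-1)$ is divisible by
$2\sqrt2$. This rules out the traces in \eqref{ell}, so $\Gamma_3$ is
torsion-free. If $g$ is its genus, Proposition~\ref{gen} gives
$[\Gamma:\Gamma_3]=24(g-1)\ge24$.

Put $z=(\alpha\beta)^2=-1-\sqrt2\,\alpha\beta$ and
$z'=(\beta\alpha)^2=-1-\sqrt2\,\beta\alpha$. By \eqref{prod},
$z-z'=-j^3$. Hence $\delta=zz'^{-1}$ lies in $\Gamma_3$, so that
$B\subset\Gamma_3$. It does not lie in $\Gamma_4$, because $j$ is not a
unit of $\qb$ and $-1\in\qb^1(2)$. Also $z\in\Gamma_2$ has order two, so
$\Gamma_3\ne\Gamma_2$.

In $\Gamma/B$ we have $z=z'=\alpha^{-1}z\alpha$. Thus $z$ commutes with
$\alpha$ as well as with $\alpha\beta$, and is central. Modulo $z$ the
generators satisfy $\alpha^3=\beta^3=(\alpha\beta)^2=1$, the defining
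relations of $A_4$. Therefore $[\Gamma:B]\le24$. We conclude that
$B=\Gamma_3$ has index $24$ and genus $2$.

Finally, $\Gamma/B$ acts on the quotient of $\HH/B$ by the hyperelliptic
involution, which is a sphere, and it preserves the six branch points.
The image is a group of M\"obius transformations of order $12$ or $24$,
generated by elements of order $3$, so it is tetrahedral. The only
six-point set invariant under a tetrahedral group is the vertex set of an
octahedron. Hence $\HH/B$ is the Bolza curve $y^2=x^5-x$.
\end{proof}

\end{document}
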